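\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=black,urlcolor=black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title[A commutator proof of the Widom formula]{A commutator proof of the Widom formula for Schr\"odinger spectral projections}
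\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the Widom trace formula of Ma and Zheng for a
semiclassical Schr\"odinger spectral projection compressed to a smooth
domain in the classically allowed region. The proof covers all
dimensions and all continuous spectral functions with power decay at
$0$ and $1$, and it needs the potential to be smooth only near the
closure of the domain. Every moment of the compression is obtained from
one commutator with the logarithm of the distance to the boundary. The
Schatten estimates come from a Morawetz identity and the locality of
the Hamiltonian. We use no Fourier integral operator, no Weyl law with
remainder and no model operator. The leading variance asymptotic, an
input to the earlier proof, is here a consequence.
\end{abstract}
\maketitle

\section{Introduction}

Let $P_h$ be the Fermi projection of a semiclassical Schr\"odinger
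operator, and let $Q$ be the projection onto a domain
$\Omega\subset\R^n$. If the two commuted, $T_h=QP_hQ$ would be a
projection. They fail to commute because of the boundary of $\Omega$,
and the resulting eigenvalues of $T_h$ in $(0,1)$ determine the number
fluctuations and the entanglement entropy of the Fermi gas in $\Omega$.

Deleporte and Lambert \cite{DL} found the asymptotics of
$\Tr T_h(I-T_h)$ and conjectured that these eigenvalues have limiting
density proportional to $1/(t(1-t))$. Ma and Zheng \cite{MZ} proved
this for test functions with power decay at the endpoints. They
conjugate $T_h$ microlocally to a Hardy projection compressed to a
half-line, which they then diagonalize.

We prove their theorem without conjugating or diagonalizing anything.
In terms of moments, the density $1/(t(1-t))$ says that
$m\Tr T_h^m(I-T_h)$ is independent of $m$ to leading order. We obtain
the factor $m$ from the Leibniz rule for a commutator with $T_h^m$.

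\subsection{Assumptions and the main result}

Let $n\ge1$ and $\mu\in\R$, and let $V$ be real, locally integrable and
bounded below. The operator $H_h=-h^2\Delta+V$ is defined by its
quadratic form on $H^1(\R^n)\cap L^2(\R^n,V_+\,dx)$. Let $\Omega$ be a
bounded open set with smooth boundary. For $n=1$ we allow any finite
union of bounded open intervals and replace it by
$\operatorname{int}\overline\Omega$, which does not change $Q$. Our
only further assumption is that
\begin{equation}\label{eq:hyp}
 V\text{ is smooth and }V<\mu\text{ on an open set }
 U\supset\overline\Omega .
\end{equation}
The hypotheses of \cite{MZ} imply \eqref{eq:hyp} with $U=\{V<\mu\}$.
They also require that set to be bounded and $\mu$ to be a regular
value of $V$; we need neither condition.

Write
\[
 P_h=\one_{(-\infty,\mu]}(H_h),\qquad Q=\one_\Omega,\qquad
 T_h=QP_hQ,\qquad M_h=(2\pi h)^{1-n}\log h^{-1},
\]
and, in the notation of \cite{MZ},
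\[
 C_{\Omega,1}=\frac{c_{n-1}}{2\pi^2}\int_{\partial\Omega}
 (\mu-V)^{(n-1)/2}\,d\sigma,\qquad
 W(g)=\int_0^1\frac{g(t)}{t(1-t)}\,dt .
\]
The unit ball of $\R^k$ has volume $c_k$, and $d\sigma$ is surface
measure. For $n=1$ we take $c_0=1$ and counting measure.

\begin{theorem}[Widom formula]\label{thm:main}
Assume \eqref{eq:hyp}. Let $g\in C([0,1];\mathbb C)$, and suppose that
$g(t)=O(t^{\alpha_0})$ and $g(1-t)=O(t^{\alpha_1})$ as $t\downarrow0$,
for some $\alpha_0,\alpha_1>0$. Then $g(T_h)$ is trace class for small
$h$, and
\begin{equation}\label{eq:main}
 \Tr g(T_h)=C_{\Omega,1}W(g)M_h+o(M_h)\qquad(h\downarrow0).
\end{equation}
\end{theorem}

This contains \cite[Theorem~1.1]{MZ}. The case $g(t)=t(1-t)$ recovers
the leading term of \cite[Theorem~1]{DL}, though not the remainder
$O(h^{1-n})$ proved there. No result of either paper is used in the
proof.

\subsection{Entanglement entropy}

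For $\alpha>0$ let
$g_\alpha(t)=(1-\alpha)^{-1}\log(t^\alpha+(1-t)^\alpha)$, with the
limit $g_1(t)=-t\log t-(1-t)\log(1-t)$ at $\alpha=1$. These functions
have power decay at both endpoints, and
$W(g_\alpha)=\frac{\pi^2}6(1+\alpha^{-1})$; see \cite{LSS}. Hence the
entropy formula \cite[Corollary~1.2]{MZ} also holds under the local
assumption.

\begin{corollary}[R\'enyi and von Neumann entropies]
Under \eqref{eq:hyp}, for each $\alpha>0$,
\[
 \Tr g_\alpha(T_h)=\frac{\pi^2}6(1+\alpha^{-1})C_{\Omega,1}M_h+o(M_h).
\]
\end{corollary}

\subsection{Previous results and proof strategy}

For Fourier projections in one dimension the formula goes back to
Landau and Widom \cite{LW,Widom}. Sobolev proved it in higher dimensions
\cite{Sobolev13} and extended it to nonsmooth $g$ by Schatten
quasi-norm estimates \cite{Sobolev17}. For rougher sets and functions,
see \cite{KL} and the work of Fournais, Larsen, Seiringer and Solovej
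described there.

For a variable potential, the only earlier proof known to us is that of
\cite{MZ}. It replaces $V$ by a confining potential using a sharp Weyl
law, and derives Schatten bounds from an oscillatory integral for the
smoothed projection. It then constructs a normal form adapted to
$\partial\Omega$, computes model traces by the Mellin transform, and
controls the grazing directions by the variance theorem of \cite{DL}.
We replace these steps by the three below. Our external inputs are the
textbook facts listed in Section~\ref{sec:conventions}.

\emph{Fractional moments} (Sections~\ref{sec:windows}
and~\ref{sec:schatten}).
We start from the pointwise bound for spectral clusters. This bound is
well known (see \cite{KTZ}); we prove it with a Morawetz multiplier, of
the kind used for the Helmholtz equation in \cite{PV}. Since $H_h$ is
local, the resulting Hilbert--Schmidt estimate can be composed with
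itself, as in Maurin's treatment of Sobolev embeddings \cite{Maurin}.
This reaches every Schatten class. We pass to commutators by dyadic
energy shells and the Sylvester equation. That device is taken from the
proof of \cite[Theorem~2.1]{MZ}, and related arguments appear in
\cite{FM,DL,CL}. Here it is applied at every spatial scale, and gives a
short proof of the one-logarithm bound of \cite[Theorem~4.1]{MZ}.

\emph{The logarithm of the distance} (Section~\ref{sec:log}).
Let $\phi$ be the signed distance to $\partial\Omega$, and let $L$ be a
regularization of $\pi^{-1}\log|\phi|$. Then $Q+iL$ is essentially a
superposition of the functions $e^{it\phi}$ with $t>0$. Multiplication
by $e^{it\phi}$ pushes a particle along the inward normal. A small push
can lift it out of the Fermi sea only if it is already moving inward.
This leads to
\[
 i(I-P_h)LP_h\approx(I-P_h)QP_h\,S,
\]
where $S$ is a smoothed sign of the normal velocity. The grazing
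directions are absorbed by the cluster bound.

\emph{The trace identity} (Section~\ref{sec:trace}).
We evaluate both sides of $\Tr(S[T_h^m,L])=\Tr(T_h^m[L,S])$. To leading
order the left side is $2im\Tr T_h^m(I-T_h)$, while the right side is a
boundary integral independent of $m$. The extension to general $g$ is
the usual weighted approximation, as in \cite[Section~7.5]{MZ}.

The motivation for the last two steps is an exact identity. If $B$ is
the compression of $\one_{(-\infty,0)}(-i\partial_x)$ to $x>0$, the
kernel of $B(I-B)$ recorded in \cite[Remark~5.3]{MZ} shows that
$[B,\pi^{-1}\log x]=2iB(I-B)$. The study of singular integral operators
through such commutators goes back to Putnam and Pincus
\cite{Putnam,Pincus}. We do not use the identity itself.

\section{Local estimates for spectral windows}\label{sec:windows}

\subsection{Conventions and standard facts}\label{sec:conventions}

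Subtracting $\mu$ from $V$, we take $\mu=0$. We write $H,P,T$ for
$H_h,P_h,T_h$, and put $P^\perp=I-P$ and
$\Pi_\delta=\one_{[-\delta,0]}(H)$. Fix $\Lambda\ge1$ with
$V\ge-\Lambda$, so that $\Pi_\Lambda=P$. After shrinking $U$, we may
assume that $U$ is bounded, that each derivative of $V$ is bounded on
$U$, and that $V\le-\gamma<0$ on $U$. Throughout, $h$ is small, and
constants do not depend on $h$ or on the scales $r,\delta$ below.

Fix three smooth real functions:
\begin{itemize}
\item $\phi$ on $\R^n$, positive in $\Omega$, negative outside
$\overline\Omega$, equal to the signed distance near $\partial\Omega$,
and constant outside a compact set;
\item $\chi\in C_c^\infty(U;[0,1])$, equal to $1$ near
$\overline\Omega$, with support $K$;
\item $\psi\in C_c^\infty((-2,2);[0,1])$, even and equal to $1$ on
$[-1,1]$.
\end{itemize}
For a function $a$ on $\R$ and $r>0$, define the multiplication
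operator
\[
 a_r=\chi\cdot a(\phi/r).
\]
We shall often use that
\begin{equation}\label{eq:volume}
 |\{x\in K:|\phi(x)|\le r\}|\le Cr\qquad(r>0).
\end{equation}

\emph{Trace ideals} \cite[Chapter~11]{BS}.
We write $\|\cdot\|$ for the operator or $L^2$ norm and $\|\cdot\|_p$
for the Schatten quasi-norm. Besides the ideal property, we use
\[
 \|A+B\|_p^p\le\|A\|_p^p+\|B\|_p^p\quad(0<p\le1),\qquad
 \|A_1\cdots A_k\|_{2/k}\le\|A_1\|_2\cdots\|A_k\|_2 .
\]

\emph{Interior regularity.}
The space $\mathcal D=\bigcap_j\Dom H^j$ contains $\Ran P$ and
$C_c^\infty(U)$. Its elements are smooth in $U$, and $H$ acts on them
there as a differential operator. Dilate the ball $B(x,h)$ to unit
size. The interior estimate for the Laplacian and the Sobolev embedding
then give
\begin{equation}\label{eq:elliptic}
 h^n|(h\partial)^\alpha u(x)|^2\le
 C_\alpha\sum_{j\le n+|\alpha|}\|H^ju\|_{L^2(B(x,h))}^2
 \qquad(u\in\mathcal D,\ x\in K).
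\end{equation}
Integration in $x$ shows that
\begin{equation}\label{eq:derivatives}
 \|\one_K(h\partial)^\alpha P\|\le C_\alpha .
\end{equation}

\emph{Quantization} \cite[Chapter~4]{Zworski}.
By a \emph{symbol} we mean a smooth function $\omega(x,\xi)$ that is
bounded with all its derivatives and vanishes for large $|\xi|$. Let
$\Op(\omega)=\chi\,\omega^w(x,-ih\nabla)\,\chi$. Its kernel lies in
$C_c^\infty(U\times U)$ and is given by
\begin{equation}\label{eq:kernel}
\begin{gathered}
 \Op(\omega)(x,x-hz)=h^{-n}\chi(x)\chi(x-hz)\,\check\omega(x-hz/2,z),\\
 \check\omega(x,z)=(2\pi)^{-n}\int e^{iz\cdot\xi}\omega(x,\xi)\,d\xi .
\end{gathered}
\end{equation}
The function $\check\omega$ decays rapidly in $z$, uniformly in $x$.
The Calder\'on--Vaillancourt theorem, dilated by $h^{1/2}$, and the
first term of the composition formula give, in operator norm,
\begin{equation}\label{eq:calculus}
\begin{gathered}
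 \|\Op(\omega)\|\le C_n\sup|\omega|+O(h^{1/2}),\qquad
 [H,\Op(\omega)]=O(h),\\
 f\Op(\omega)=\Op(f\omega)+O(h),\qquad
 -ih\partial_j\Op(\omega)=\Op(\xi_j\omega)+O(h).
\end{gathered}
\end{equation}
Here $f=f(x)$ is bounded with all its derivatives, and the errors are
uniform on bounded families of symbols. In the commutator only the
values of $V$ near $K$ matter.

\emph{Resolvent convergence} \cite[Theorem~VIII.20]{RS}.
If self-adjoint operators $A_j$ converge to $A$ in the strong resolvent
sense, then $f(A_j)\to f(A)$ strongly for all bounded continuous $f$.

\subsection{The cluster bound}

Put $A_\delta=(H/\delta+i)^{n+1}$.

\begin{lemma}[Hilbert--Schmidt bound for a window]\label{lem:cluster}
If $h\le\delta\le2\Lambda$ and $f$ is a bounded function supported in
$K$, then
\[
 \|fA_\delta^{-1}\|_2^2+\|f\Pi_\delta\|_2^2
 \le Ch^{-n}\delta\int|f|^2 .
\]
\end{lemma}

\begin{proof}
Fix $x\in K$ and let $\rho(y)=(R^2h^2+|y-x|^2)^{1/2}$, with $R\ge1$ to
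be chosen. Then
\[
 |\nabla\rho|\le1,\quad |\Delta\rho|\le\frac nh,\quad
 \nabla^2\rho\ge\frac{R^2h^2}{\rho^3},\quad
 |\Delta^2\rho|\le\frac{C_n}{\rho^{3}},\quad
 h^2|\Delta(\rho^{-3})|\le\frac{C_n}{R^2\rho^{3}} .
\]
For $w\in C_c^\infty(U)$, integration by parts gives
\begin{align*}
 \Re\langle Hw,2\nabla\rho\cdot\nabla w+w\Delta\rho\rangle
 &=2h^2\int\nabla^2\rho(\nabla w,\nabla\overline w)
  -\int\bigl(\tfrac12h^2\Delta^2\rho+\nabla\rho\cdot\nabla V\bigr)|w|^2,\\
 \Re\langle Hw,\rho^{-3}w\rangle
 &=\int\rho^{-3}|h\nabla w|^2
  +\int\bigl(V\rho^{-3}-\tfrac12h^2\Delta(\rho^{-3})\bigr)|w|^2 .
\end{align*}
Set $I_0=h^3\int\rho^{-3}|w|^2$, $I_1=h^3\int\rho^{-3}|h\nabla w|^2$
and $\mathcal E=\|Hw\|(\|w\|+\|h\nabla w\|)+h\|w\|^2$. The two
identities imply
\[
 2R^2I_1-C_nI_0\le C\mathcal E,\qquad
 (\gamma-C_nR^{-2})I_0-I_1\le\mathcal E .
\]
Fix $R$ with $2R^2\gamma>3C_n$ and eliminate $I_1$. This gives
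$\|w\|_{L^2(B(x,h))}^2\le CI_0\le C\mathcal E$.

Now let $u\in\mathcal D$ with $\|(H/\delta+i)u\|=1$. Then $\|u\|\le1$
and $\|Hu\|\le\delta$, and the quadratic form gives
$\|h\nabla u\|\le C$. Take $w=\zeta u$, where $\zeta\in C_c^\infty(U)$
is fixed and equals $1$ near $K$. Since $\|Hw\|\le C(\delta+h)$, we
have $\mathcal E\le C\delta$. Thus
\[
 \|u\|_{L^2(B(x,h))}^2\le C\delta\|(H/\delta+i)u\|^2
 \qquad(u\in\mathcal D).
\]
Apply this to $u,Hu,\dots,H^nu$ and use \eqref{eq:elliptic}:
\[
 |u(x)|^2\le Ch^{-n}\delta\|A_\delta u\|^2 .
\]
For an orthonormal basis $(e_j)$ of $L^2$ contained in $\mathcal D$,
this says that $\sum_j|(A_\delta^{-1}e_j)(x)|^2\le Ch^{-n}\delta$.
Integrating against $|f|^2$ bounds $fA_\delta^{-1}$. The bound for
$f\Pi_\delta$ follows because $\|A_\delta\Pi_\delta\|\le C$.
\end{proof}

\subsection{Small Schatten exponents}

Write $\ad(A)=[H,A]$.

\begin{lemma}[Iterated commutators]\label{lem:ad}
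Let $h\le\delta\le2\Lambda$. If $f$ is smooth and supported in $K$, and
$|(h\partial)^\beta f|\le C_\beta\delta^{|\beta|}$ for all $\beta$,
then $\|\ad^j(f)P\|\le C_j\delta^j$ for all $j\ge0$.
\end{lemma}

\begin{proof}
We have
\[
 [H,f(h\partial)^\alpha]
 =-\bigl(2h\nabla f\cdot h\nabla+h^2\Delta f\bigr)(h\partial)^\alpha
  +f\,[V,(h\partial)^\alpha].
\]
Since $h\le\delta\le2\Lambda$, induction gives
$\ad^j(f)=\delta^j\sum_{|\alpha|\le j}f_{j,\alpha}(h\partial)^\alpha$,
where the $f_{j,\alpha}$ satisfy the hypotheses on $f$ with new
constants. Now use \eqref{eq:derivatives}.
\end{proof}

\begin{lemma}[A window in a boundary layer]\label{lem:layer}
Let $a$ be a bounded, rapidly decreasing Borel function on $\R$, and
let $0<p\le1$. If $h\le\delta\le2\Lambda$ and $r\delta\ge h$, then
\[
 \|a_r\Pi_\delta\|_p^p\le C_{a,p}\,r\delta h^{-n}.
\]
\end{lemma}

\begin{proof}
First let $a=\psi$, and put $E=\supp\psi_r$. The operator $A_\delta$ is
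a polynomial in $H$, so it preserves the smooth functions supported in
$E$. On such functions $\one_EA_\delta^{-1}A_\delta$ is the identity.
Hence, for every $k\ge1$,
\[
 \psi_r\Pi_\delta=(\one_EA_\delta^{-1})^k\,A_\delta^k\psi_r\Pi_\delta .
\]
Lemma~\ref{lem:ad} applies to $f=\psi_r$. With the expansion
$H^jf=\sum_l\binom jl\ad^l(f)H^{j-l}$ it gives
$\|A_\delta^k\psi_r\Pi_\delta\|\le C_k$. By Lemma~\ref{lem:cluster} and
\eqref{eq:volume},
\[
 \|\psi_r\Pi_\delta\|_{2/k}^{2/k}\le C_k\|\one_EA_\delta^{-1}\|_2^2
 \le C_k\,r\delta h^{-n}.
\]
As $\psi_r\Pi_\delta$ is a contraction, choosing $2/k\le p$ proves the
lemma for $\psi$.

For general $a$, split $a(\phi/r)=\sum_{j\ge0}m_j$, with $m_j$
supported in $\{|\phi|\le2^jr\}$ and $\sup|m_j|\le C_N2^{-Nj}$ for all
$N$. Then $a_r=\sum_jm_j\psi_{2^jr}$, so
$\|a_r\Pi_\delta\|_p^p\le C\sum_j2^{-Npj}\,2^jr\delta h^{-n}$. Take
$Np>1$.
\end{proof}

With $r=1$ and $\delta=\Lambda$, the lemma shows in particular that
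$QP$ and $T$ are trace class.

\section{Schatten estimates for the spatial commutator}\label{sec:schatten}

Let $X=P^\perp QP$, so that $[Q,P]=X-X^*$. The operator $T'=PQP$ has
the same nonzero eigenvalues as $T$, with multiplicity, and
$X^*X=T'(I-T')$.

\begin{theorem}[Fractional moments]\label{thm:schatten}
For $0<p\le1$,
\[
 \Tr\bigl[T(I-T)\bigr]^{p/2}=\|X\|_p^p\le C_pM_h .
\]
\end{theorem}

Since $\|X\|\le1$, the bound then holds for $p>1$ as well.

\subsection{One spatial scale}

We use the estimate of Davis and Kahan \cite{DK} for the Sylvester
equation, and include its proof.

\begin{lemma}[Energy gap]\label{lem:gap}
Let $\lambda>0$ and $R\ge0$, and let $\Gamma$ be the spectral
projection of $H$ for a Borel subset of $(-\infty,-\lambda]$. If $A$
maps $\Ran P$ into $\Dom H$ and $AP$ is bounded, then
\[
 (R+\lambda)\|P^\perp A\Gamma\|\le\|P^\perp([H,A]+RA)\Gamma\| .
\]
If $AP$ is Hilbert--Schmidt, the same holds for $\|\cdot\|_2$.
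\end{lemma}

\begin{proof}
We may assume $\Gamma\ne0$. The operator $Z=P^\perp A\Gamma$ satisfies
\[
 (H+\Lambda+R)Z=P^\perp([H,A]+RA)\Gamma+Z(H+\Lambda)\Gamma .
\]
In either norm, the left side is at least $(\Lambda+R)\|Z\|$ and the
last term is at most $(\Lambda-\lambda)\|Z\|$.
\end{proof}

\begin{lemma}[Bound at one scale]\label{lem:scale}
For $a\in\mathcal S(\R)$, $h\le r\le1$ and $0<p\le1$,
\[
 \|P^\perp a_rP\|_p^p\le C_{a,p}h^{1-n}.
\]
\end{lemma}

\begin{proof}
Put $\delta=h/r$ and write $P=\Pi_\delta+\sum_{k\ge0}\Gamma_k$, where
$\Gamma_k=\Pi_{2^{k+1}\delta}-\Pi_{2^k\delta}$ and
$2^k\delta\le\Lambda$. Lemma~\ref{lem:layer} bounds the term with
$\Pi_\delta$. For $Z_k=P^\perp a_r\Gamma_k$ it gives
$\|Z_k\|_{p/2}^{p/2}\le C2^kh^{1-n}$. Applying Lemma~\ref{lem:gap} $j$
times with $R=0$, and then Lemma~\ref{lem:ad}, we also get
\[
 \|Z_k\|\le(2^k\delta)^{-j}\|\ad^j(a_r)P\|\le C_j2^{-jk}.
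\]
Thus
$\|Z_k\|_p^p\le\|Z_k\|^{p/2}\|Z_k\|_{p/2}^{p/2}\le C2^{k(1-jp/2)}h^{1-n}$,
which is summable if $jp>2$.
\end{proof}

\subsection{Summation over scales}

Define
\begin{equation}\label{eq:b}
 b(u)=\frac1{\pi i}\int_{1/2}^2e^{itu}\bigl(\psi(t)-\psi(2t)\bigr)\frac{dt}t,
 \qquad
 \theta(u)=\frac12+\frac1\pi\int_0^\infty\psi(t)\sin(tu)\frac{dt}t .
\end{equation}
Then $b\in\mathcal S(\R)$ and $\Re b(u)=\theta(u)-\theta(u/2)$. The
derivative $\theta'$ is an even Schwartz function of integral $1$, so
$\one_{(0,\infty)}-\theta$ decreases rapidly. Let $\mathcal R$ be the
set of powers of $2$ in $[h,1/2]$, with smallest element
$r_*\in[h,2h)$, and put
\[
 F=\sum_{r\in\mathcal R}b_r .
\]

\begin{proof}[Proof of Theorem~\ref{thm:schatten}]
The real part of $F$ telescopes to $\theta_{r_*}-\theta_1$. Hence
\[
 Q-\Re F=(\one_{(0,\infty)}-\theta)_{r_*}+\theta_1 .
\]
Apply Lemma~\ref{lem:layer} with $\delta=\Lambda$ to the first term.
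Lemma~\ref{lem:scale} applies to the second, because $\phi$ is bounded
and $\theta$ can be cut off outside its range. We obtain
\begin{equation}\label{eq:ends}
 \|P^\perp(Q-\Re F)P\|_p^p\le C_ph^{1-n}.
\end{equation}
Finally, $\Re F$ is a sum of $O(\log h^{-1})$ terms covered by
Lemma~\ref{lem:scale}.
\end{proof}

\section{The logarithm of the distance and the two Fermi branches}\label{sec:log}

We now use the imaginary part of $F$. Set
\[
 L=\Im F,\qquad Y=P^\perp LP .
\]
Fix an odd function $\tau\in C^\infty(\R;[-1,1])$ equal to $1$ on
$[1,\infty)$. For $0<\eps<1/(4\Lambda)$ define
\[
 v=2\xi\cdot\nabla\phi(x),\qquad \beta=\psi(\eps|\xi|),\qquad
 s=\beta\,\tau(v/\eps),\qquad S=\Op(s).
\]
Near $\partial\Omega$, the function $v$ is the inward normal velocity.
From now on $h$ is small depending on $\eps$, and a constant $C$
depends on $\eps$ only if it is written $C_\eps$. The operator $S$ is
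self-adjoint, and $\|S\|\le C$ by \eqref{eq:calculus}.

\begin{theorem}[The logarithm and the indicator]\label{thm:relation}
For all $h<h_0(\eps)$,
\[
 \|iY-XS\|_1+\|X-XS^2\|_1\le C\eps^{1/3}M_h .
\]
\end{theorem}

\subsection{Selection of a branch}

\begin{lemma}[Positive frequencies excite only the inward branch]\label{lem:branch}
There is $\eta_\eps>0$ such that, whenever $r+h/r\le\eta_\eps$,
\[
 \|P^\perp b_rP(I-S)\|_1+\|P^\perp\overline{b_r}P(I+S)\|_1
 \le C\eps^{1/3}h^{1-n}.
\]
\end{lemma}

\begin{proof}
Put $\delta=h/r$, so that $h=r\delta$. In this proof, $O(\cdot)$ and
$o(1)$ refer to operator norms as $r+\delta\to0$, with $\eps$ fixed.

\smallskip\noindent\emph{A single frequency.}
Let $0\le t\le2$ and $\Gamma=\one_{(-\infty,-3\eps\delta]}(H)$. On
$C_c^\infty(U)$,
\[
 e^{-it\phi/r}He^{it\phi/r}
 =H+t\delta\bigl(2\nabla\phi\cdot(-ih\nabla)-ih\Delta\phi\bigr)
  +t^2\delta^2|\nabla\phi|^2 .
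\]
By \eqref{eq:calculus}, every symbol $\omega$ therefore satisfies
\[
 [H,e^{it\phi/r}\Op(\omega)]
 =\delta\,e^{it\phi/r}\Op(tv\omega)+O(h+\delta^2).
\]
Write $\mathcal N(\omega)=\|P^\perp e^{it\phi/r}\Op(\omega)\Gamma\|$.
For fixed $R\ge0$, Lemma~\ref{lem:gap} with $R\delta$ in place of $R$
gives
\begin{equation}\label{eq:iterate}
 \mathcal N(\omega)\le
 \mathcal N\Bigl(\frac{R+tv}{R+3\eps}\,\omega\Bigr)+O(r+\delta).
\end{equation}
Take $\omega=\chi(\beta-s)$. On its support $v$ is bounded and
$v\le\eps$. We can thus fix $R$ so that $0\le R+tv\le R+2\eps$ there.
Iterate \eqref{eq:iterate} $k$ times and use the norm bound in
\eqref{eq:calculus}. For each fixed $k$ we get
\[
 \mathcal N(\omega)\le2C_n\Bigl(\frac{R+2\eps}{R+3\eps}\Bigr)^k+o(1),
\]
uniformly in $t$. Hence $\mathcal N(\omega)=o(1)$ uniformly in $t$.
Since $\Op(\omega)=\chi\Op(\beta-s)+O(h)$, integration over $t$ in
\eqref{eq:b} yields
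\begin{equation}\label{eq:onesided}
 P^\perp b_r\Op(\beta-s)\Gamma=o(1).
\end{equation}

\smallskip\noindent\emph{Removal of a thin window.}
Let $G=f(H/(\eps\delta))$, where $f\in C^\infty(\R;[0,1])$ equals $1$
on $(-\infty,-4]$ and $0$ on $[-3,\infty)$. Split
$Z=P^\perp b_rP(I-S)$ as $Z_1+Z_2$, where
\[
 Z_1=P^\perp b_r(P-G)(I-S),\qquad Z_2=P^\perp b_rG(I-S).
\]
We have $P-G=\Pi_{4\eps\delta}(P-G)$ and $\int|b_r|^2\le Cr$. Once
$r\le4\eps$, Lemma~\ref{lem:cluster} applies to this window and gives
\[
 \|Z_1\|_2^2\le Ch^{-n}\eps\delta r=C\eps h^{1-n}.
\]
Since $I-\Op(\beta)=1-\chi^2+\chi\,(1-\beta(-ih\nabla))\,\chi$,
\[
 Z_2=P^\perp b_r\Bigl(\Op(\beta-s)G+[S,G]+(1-\chi^2)G
     +\chi\bigl(1-\beta(-ih\nabla)\bigr)\chi G\Bigr).
\]
The first term is $o(1)$ by \eqref{eq:onesided}, because $G=\Gamma G$.
For the second, use $\|[S,e^{itH}]\|\le|t|\,\|[S,H]\|$ and Fourier
inversion for $f'\in C_c^\infty$. They give
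$\|[S,G]\|\le C(\eps\delta)^{-1}\|[S,H]\|=O(r)$. The third term is
$o(1)$, because $|\phi|$ is bounded below where $\chi\ne1$. The fourth
has norm at most $C\eps$, by $|1-\beta(\xi)|\le\eps|\xi|$, $G=PG$ and
\eqref{eq:derivatives}. So $\|Z_2\|\le C\eps$ if $\eta_\eps$ is small
enough.

\smallskip\noindent\emph{Interpolation.}
Lemma~\ref{lem:scale} gives $\|Z\|_1+\|Z\|_{1/2}^{1/2}\le Ch^{1-n}$.
From
\[
 \|Z\|_2^2=\Tr Z^*Z_1+\Tr Z^*Z_2\le\|Z\|_2\|Z_1\|_2+\|Z\|_1\|Z_2\|
\]
we deduce $\|Z\|_2^2\le C\eps h^{1-n}$. By H\"older's inequality for
the singular values,
\[
 \|Z\|_1\le\bigl(\|Z\|_{1/2}^{1/2}\bigr)^{2/3}\bigl(\|Z\|_2^2\bigr)^{1/3}
 \le C\eps^{1/3}h^{1-n}.
\]
For $\overline{b_r}$ the frequencies satisfy $-2\le t\le0$, and
$v\ge-\eps$ on the support of $\beta+s$. Again $tv\le2\eps$, so the
same proof applies with $-s$ in place of $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relation}]
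Lemma~\ref{lem:branch} covers all but at most $C_\eps$ of the scales
$r\in\mathcal R$. Use Lemma~\ref{lem:scale} for the others, and
\eqref{eq:ends} to replace $\Re F$ by $Q$. For
$D_\pm=(X\pm iY)(I\mp S)$ this gives
\[
 \|D_\pm\|_1\le C\eps^{1/3}M_h+C_\eps h^{1-n}\le C\eps^{1/3}M_h .
\]
It remains to note that $iY-XS=\frac12(D_+-D_-)$ and
$X-XS^2=\frac12(D_++D_-)+(iY-XS)S$.
\end{proof}

\subsection{Commutators with the velocity sign}

Let $d(x)=h+|\phi(x)|$. By \eqref{eq:volume},
\begin{equation}\label{eq:d}
 \int_Kd^{-2}\le Ch^{-1}.
\end{equation}
For $k=1,2$ we have $|\nabla^kb_r|\le Cr^{-k}(1+|\phi|/r)^{-3}$.
Summation over $\mathcal R$ gives $|\nabla^kL|\le Cd^{-k}$. Moreover
$d(x)\le C\langle z\rangle d(y)$ for $y$ on the segment from $x$ to
$x-hz$, where $\langle z\rangle=(1+|z|^2)^{1/2}$. Consequently
\begin{equation}\label{eq:differences}
 |L(x)-L(x-hz)|+|\one_\Omega(x)-\one_\Omega(x-hz)|
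 \le C\langle z\rangle^2\,\frac h{d(x)} .
\end{equation}
For the second term, note that it vanishes unless $d(y)=h$ somewhere on
the segment.

\begin{lemma}[Commutators without a logarithm]\label{lem:S}
We have
\[
 \|[S,L]\|_2^2+\|[S,Q]\|_2^2+\|[S,P]\|_2^2\le C_\eps h^{1-n}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:kernel} and \eqref{eq:differences}, the first two terms
are at most $C_\eps h^{2-n}\int_Kd^{-2}$, and \eqref{eq:d} applies. The
third equals $2\|P^\perp SP\|_2^2$. Decompose $P$ into the orthogonal
projections $\Pi_h$ and $\Pi_{2\delta}-\Pi_\delta$, where
$\delta=2^kh\le\Lambda$ and $k\ge0$. The kernels of $S$ and $[H,S]$ are
supported in $K\times K$. Lemmas~\ref{lem:gap} and~\ref{lem:cluster}
therefore give
\[
 \|P^\perp SP\|_2^2
 \le C\|\one_K\Pi_h\|_2^2
  +\sum_\delta\frac{\|[H,S]\|^2}{\delta^2}\|\one_K\Pi_{2\delta}\|_2^2
 \le C_\eps h^{1-n}\sum_{k\ge0}2^{-k}.\qedhere
\]
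\end{proof}

\section{Global trace asymptotics}\label{sec:trace}

We compute $\Tr(PQ[L,S])$ in two ways.

\subsection{The trace identity}

\begin{proposition}[All moments from one trace]\label{prop:moments}
For each integer $m\ge1$ and all sufficiently small $h$,
\[
 \bigl|\Tr(PQ[L,S])-2im\Tr T^m(I-T)\bigr|\le C_m\eps^{1/3}M_h .
\]
\end{proposition}

\begin{proof}
Write $\approx$ for equality up to $C_m\eps^{1/3}M_h$. By
Theorem~\ref{thm:schatten}, $\|X\|_2^2\le CM_h$. Hence the product of
$\|X\|_2$ with the Hilbert--Schmidt norm of any commutator in
Lemma~\ref{lem:S} is $o(M_h)$.

Commuting each $P$ in $T^m$ to the left shows that
$\|T^m-PQ\|_2\le C_m\|X\|_2$. Therefore
\[
 \Tr(PQ[L,S])\approx\Tr(T^m[L,S])=\Tr(S[T^m,L]).
\]
Since $L$ commutes with $Q$, we have $[T,L]=Q[P,L]Q=Q(Y^*-Y)Q$. The
Leibniz rule and cyclicity give
\[
 \Tr(S[T^m,L])=\Tr\bigl((Y^*-Y)\Sigma\bigr)=2i\Re\Tr(iY\Sigma),
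 \qquad \Sigma=\sum_{j=0}^{m-1}QT^{m-1-j}ST^jQ=\Sigma^* .
\]
By Lemma~\ref{lem:S}, commuting $S$ to the left gives
$\|\Sigma-mSQT^{m-1}\|_2^2\le C_{m,\eps}h^{1-n}$. Together with
Theorem~\ref{thm:relation}, this yields
\[
 \Tr(iY\Sigma)\approx\Tr(XS\Sigma)\approx m\Tr(XS^2QT^{m-1})
 \approx m\Tr(XQT^{m-1}).
\]
The last trace equals $\Tr T^m(I-T)$, because $QXQ=T-T^2$.
\end{proof}

\subsection{The boundary coefficient}

We need the kernel of $P$ only at distances of order $h$, and without a
rate of convergence. Much sharper results are proved in \cite{DLlocal}.

\begin{lemma}[Microscopic limit]\label{lem:micro}
The kernel of $P$ satisfies $|P(x,y)|\le Ch^{-n}$ on $K\times K$. If
$h\to0$ and $x\to x_0\in\partial\Omega$, then for each $z\in\R^n$,
\[
 h^nP(x-hz,x)\longrightarrow
 (2\pi)^{-n}\int_{|\xi|^2<-V(x_0)}e^{-iz\cdot\xi}\,d\xi .
\]
\end{lemma}

\begin{proof}
Let $(u_j)$ be an orthonormal basis of $\Ran P$. By
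\eqref{eq:elliptic},
$\sum_j|(h\partial)^\alpha u_j|^2\le C_\alpha h^{-n}$ on $K$. The
Cauchy--Schwarz inequality gives the stated bound. It also shows that
the kernels $h^nP(x+hz,x+hz')$ are equicontinuous on bounded sets of
$(z,z')$.

They are the kernels of $\one_{(-\infty,0]}(H')$, where
$H'=-\Delta+V(x+h\,\cdot)$. Put $H_0=-\Delta+V(x_0)$. Any
$u\in C_c^\infty(\R^n)$ eventually lies in $\Dom H'$, and
\[
 (H'\pm i)^{-1}(H_0\pm i)u-u=(H'\pm i)^{-1}(H_0-H')u\longrightarrow0 .
\]
Since $C_c^\infty$ is a core for $H_0$, we get $H'\to H_0$ in the
strong resolvent sense. Approximate $\one_{(-\infty,0]}$ from above and
below by continuous functions. As $0$ is not an eigenvalue of $H_0$, it
follows that $\one_{(-\infty,0]}(H')\to\one_{(-\infty,0]}(H_0)$ weakly.
By the Arzel\`a--Ascoli theorem, the kernels converge locally
uniformly.
\end{proof}

\begin{proposition}[Value of the trace]\label{prop:coefficient}
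We have
\[
 \lim_{\eps\downarrow0}\,\lim_{h\downarrow0}\frac{\Tr(PQ[L,S])}{M_h}
 =2iC_{\Omega,1}.
\]
\end{proposition}

\begin{proof}
Let $\kappa(u)=\pi^{-1}\int_0^\infty\psi(t)\sin(tu)\,dt$. Then
$\Im b'(u)=\kappa(u)-\frac12\kappa(u/2)$. Integration by parts shows
that $\kappa(u)=\frac1{\pi(1+u)}+O((1+u)^{-2})$ for $u\ge0$. In
$\Omega$ we have $\chi=1$, so the sum for $\nabla L$ telescopes:
\[
 \nabla L=\bigl(r_*^{-1}\kappa(\phi/r_*)-\kappa(\phi)\bigr)\nabla\phi
 =\frac{\nabla\phi}{\pi d}+O(1+hd^{-2}).
\]
Taylor's formula and $|\nabla^2L|\le Cd^{-2}$ now give, for
$x\in\Omega$,
\[
 L(x)-L(x-hz)=\frac{h\,z\cdot\nabla\phi(x)}{\pi d(x)}
 +O\bigl(h\langle z\rangle^4(1+hd(x)^{-2})\bigr).
\]
Both $PQ$ and $[L,S]$ are Hilbert--Schmidt, so
\[
 \Tr(PQ[L,S])=\int_\Omega\int\bigl(L(x)-L(y)\bigr)S(x,y)P(y,x)\,dy\,dx .
\]
Substitute $y=x-hz$, and use \eqref{eq:kernel}, \eqref{eq:d} and the
bound in Lemma~\ref{lem:micro}. We find
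\begin{gather}
 \Tr(PQ[L,S])=\frac{h^{1-n}}\pi\int_\Omega\frac{J_h(x)}{d(x)}\,dx
 +O_\eps(h^{1-n}),\label{eq:J}\\
 J_h(x)=\int z\cdot\nabla\phi(x)\,\chi(x-hz)\,\check s(x-hz/2,z)\,
 h^nP(x-hz,x)\,dz .\notag
\end{gather}
The functions $J_h$ are bounded by $C_\eps$. Let $h\to0$ and
$x\to x_0\in\partial\Omega$, and let $\nu=\nabla\phi(x_0)$ be the
inward unit normal. Since
$\int z\,\check s\,e^{-iz\cdot\xi}\,dz=i\nabla_\xi s$,
Lemma~\ref{lem:micro} and dominated convergence give
\[
 J_h(x)\longrightarrow
 \frac i{(2\pi)^n}\int_{|\xi|^2<-V(x_0)}\nu\cdot\nabla_\xi s(x_0,\xi)\,d\xi
 =\frac{2i}{(2\pi)^n}\,j_\eps(x_0),
\]
where
\[
 j_\eps(x_0)=\int_{\xi'\in\R^{n-1},\ |\xi'|^2<-V(x_0)}
 \tau\Bigl(\frac2\eps\sqrt{-V(x_0)-|\xi'|^2}\Bigr)\,d\xi' .
\]
Here we used that $\beta=1$ on the ball, and integrated along its
chords parallel to $\nu$. For $n=1$ there is a single chord and no
integral over $\xi'$.

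The measures $\one_\Omega\,dx/(d(x)\log h^{-1})$ converge weakly to
$d\sigma$ on $\partial\Omega$, as one sees in normal coordinates. Hence
\eqref{eq:J} gives
\[
 \lim_{h\downarrow0}\frac{\Tr(PQ[L,S])}{M_h}
 =\frac{i}{\pi^2}\int_{\partial\Omega}j_\eps\,d\sigma .
\]
Finally, $j_\eps\to c_{n-1}(-V)^{(n-1)/2}$ boundedly as
$\eps\downarrow0$.
\end{proof}

\subsection{From polynomials to general spectral functions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Propositions~\ref{prop:moments} and~\ref{prop:coefficient},
letting first $h\downarrow0$ and then $\eps\downarrow0$. For every
$m\ge1$,
\[
 \frac{\Tr T^m(I-T)}{M_h}\longrightarrow\frac{C_{\Omega,1}}m
 =C_{\Omega,1}W\bigl(t^m(1-t)\bigr).
\]
So \eqref{eq:main} holds for all polynomials vanishing at $0$ and $1$.

For general $g$, fix $0<q<\min\{\frac12,\alpha_0,\alpha_1\}$ and
$\eta>0$, and put $w(t)=t(1-t)$. The function $g/w^q$ tends to $0$ at
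both endpoints, so it is uniformly within $\eta$ of some
$f\in C_c((0,1))$. By the Weierstrass theorem, $fw^{q-1}$ is uniformly
within $\eta$ of a polynomial $f_1$. The polynomial $\tilde g=wf_1$
vanishes at $0$ and $1$ and satisfies $|g-\tilde g|\le2\eta w^q$. By
Theorem~\ref{thm:schatten} with $p=2q$, the operator $g(T)$ is trace
class and
\[
 |\Tr g(T)-\Tr\tilde g(T)|\le2\eta\,C_{2q}M_h,\qquad
 |W(g)-W(\tilde g)|\le2\eta\int_0^1w^{q-1}\,dt .
\]
Apply \eqref{eq:main} to $\tilde g$, and then let $\eta\downarrow0$.
\end{proof}

\end{document}
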